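\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\du}{\dot{\mathfrak u}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\ot}{\otimes}
\newcommand{\ha}{\hat\alpha}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
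\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Isomorphisms of restricted two-parameter quantum groups]
{Rational Forms and Isomorphisms of\\ Restricted Two-parameter Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 17B37; Secondary 16T05, 16G10}
\keywords{Restricted two-parameter quantum group, isomorphism problem, rational form, Drinfel'd double, ribbon Hopf algebra.}

\begin{abstract}
Hu and Wang determined the Hopf isomorphisms between the restricted two-parameter quantum groups $\fu_{r,s}(\mathfrak{so}_{2n+1})$. We solve the isomorphism problem for the underlying algebras and for the underlying coalgebras, for every simple Lie algebra $\g$ and every odd order $\ell$ of $rs^{-1}$ (prime to $3$ in type $G_2$). The algebra $\fu_{r,s}(\g)$ is defined over $\QQ$. It depends on $\ell$ alone, except in types $A$ and $E_6$, where there is exactly one further invariant. In rank at least two, the coalgebra is classified by $rs^{-1}$ up to inversion. We also determine when $\fu_{r,s}(\g)$ is a twist of the Drinfel'd double of its Borel subalgebra. In type $B$ it always is, and so it is always ribbon.
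\end{abstract}

\maketitle

\section{Introduction}

\noindent{\it 1.1.} Restricted two-parameter quantum groups were introduced by Benkart and Witherspoon \cite{BW} in type $A$ and by Hu and Wang \cite{HW} in type $B$. Let $\theta$ be a primitive root of unity of odd order $\ell$, let $r=\theta^y$ and $s=\theta^z$, and suppose that $rs^{-1}$ has order $\ell$. For $\ell\neq3$, Hu and Wang show that $\fu_{r,s}(\mathfrak{so}_{2n+1})$ and $\fu_{r',s'}(\mathfrak{so}_{2n+1})$ are isomorphic Hopf algebras exactly when $\{r,s\}=\{r',s'\}$ \cite[Theorem 5.4]{HW}. If moreover $y^n+(-1)^nz^n$ is prime to $\ell$, they show that this Hopf algebra is a Drinfel'd double and is ribbon \cite[Theorem 6.2, Corollary 8.3]{HW}.

Hu and Xu \cite{HX} list the Hopf isomorphism classes in types $A$, $B$, $C$, $D$, $F_4$, $G_2$ and find many ``exotic'' small quantum groups; see also \cite{HRX}. Cocycle deformations and twists of two-parameter quantum groups are studied in \cite{BPW,HP,GG}. We ask how much of $(r,s)$ is determined by the multiplication alone, and how much by the comultiplication alone.

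\medskip\noindent{\it 1.2.} Theorems \ref{alg} and \ref{coalg} answer both questions over $\CC$, in all types. In type $B_n$, with $n\ge2$ and $\ell\geq5$ fixed, the result is as follows. The first line is the theorem of Hu and Wang.
\begin{center}\smallskip
\begin{tabular}{l|l|c}
isomorphic as & if and only if & number of classes\\ \hline
Hopf algebras & $\{r',s'\}=\{r,s\}$ & $\ell\varphi(\ell)/2$\\
coalgebras & $r'/s'=(r/s)^{\pm1}$ & $\varphi(\ell)/2$\\
algebras & always & $1$
\end{tabular}\smallskip
\end{center}
For general $\g$, a complete set of invariants of the algebra consists of $\ell$ and
\[
\delta(r,s)=\gcd\bigl(\kappa,\ \ell/\ord(rs)\bigr),
\]
where $\kappa$ is the determinant of the Cartan matrix. The equality $\delta(r,s)=1$ is also necessary and sufficient for $\fu_{r,s}(\g)$ to be a twist of the double of its Borel subalgebra (Theorem \ref{double}). In particular, the ribbon property in type $B$ needs no condition on $y^n+(-1)^nz^n$. As in \cite[4.1]{HW}, $\ell$ is odd throughout; even orders are not treated.

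\medskip\noindent{\it 1.3.} A change of generators reduces these questions to one parameter $q=(r/s)^{1/2}$. The difficulty is to compare different primitive roots $q$. We prove that Lusztig's small quantum group, as an algebra, is defined over $\QQ$ (Theorem \ref{rational}). The closest earlier result that we know is due to Andersen, Jantzen and Soergel \cite{AJS}. When $\ell$ exceeds the Coxeter number, they show that the principal block is Morita equivalent to a scalar extension of a ring depending only on the root system. Their method uses translation functors and regular weights. In type $B_n$ there are no regular weights once $2n>\ell$. Our argument covers all blocks and needs no bound on $\ell$.

Deforming the Cartan part and localizing in codimension one are ideas from \cite{S,AJS}. Comparison of highest weight categories by localization appears in \cite{F,R}. Filtered modules over a commutative structure algebra are used to model modular representations in \cite{FL,Ab}. We obtain such a model from a generic fibre of the De Concini--Kac algebra. We never compute the objects that correspond to projective modules. We only show that each is isomorphic to its Galois conjugates, so the resulting algebra isomorphisms are not explicit.

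\medskip\noindent{\it 1.4.} Section 2 contains the reduction to one parameter. In Section 3 we construct a filtered deformation that is Morita equivalent to a commutative ring. Section 4 uses it to produce the rational form. The two isomorphism theorems are proved in Section 5, and Section 6 deals with doubles and ribbon elements.

\section{$\fu_{r,s}(\g)$ and its one-parameter form}

\noindent{\it 2.1.} Let $\g$ be a simple complex Lie algebra of rank $n$. We write $\alpha_i$ for the simple roots, $(a_{ij})$ for the Cartan matrix, $W$ for the Weyl group, $Q$ and $X$ for the root and weight lattices, and $\nu$ for the number of positive roots. Short roots have square length $2$, and $d_i=(\alpha_i,\alpha_i)/2$. Thus $\kappa=|X/Q|$. As usual, $w\cdot\lambda=w(\lambda+\rho)-\rho$.

Let $\ell\ge3$ be odd, and prime to $3$ in type $G_2$. A pair $(r,s)$ of $\ell$th roots of unity is \emph{admissible of order $\ell$} if $rs^{-1}$ has order $\ell$. Define a bilinear form on $Q$ by letting $\langle\alpha_i,\alpha_j\rangle$ be $(\alpha_i,\alpha_j)$, $d_i$ or $0$ according as $i<j$, $i=j$ or $i>j$. Following \cite{HP}, put
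\[
q_{ij}=r^{\langle\alpha_j,\alpha_i\rangle}s^{-\langle\alpha_i,\alpha_j\rangle}.
\]
In types $A$ and $B$ these are the structure constants of \cite{BW,HW}. Elements of a free $\ZZ/\ell$-module are called \emph{independent} if they are part of a basis.

\begin{defi}
Let $G\cong(\ZZ/\ell)^{2n}$ be a group with elements $\omega_i,\omega_i'$ and characters $\ha_j$. Assume that $\ha_j(\omega_i)=q_{ij}$, that $\ha_j(\omega_i')=q_{ji}^{-1}$, and that the $\omega_i\omega_i'^{-1}$ are independent. The Hopf algebra $\fu(G)$ is generated over $\CC$ by $G$ and $e_i,f_i$ ($1\le i\le n$), subject to
\[
ge_jg^{-1}=\ha_j(g)e_j,\qquad gf_jg^{-1}=\ha_j(g)^{-1}f_j,\qquad
[e_i,f_j]=\delta_{ij}\frac{\omega_i-\omega_i'}{r^{d_i}-s^{d_i}},
\]
the $(r,s)$-Serre relations, and the vanishing of the $\ell$th powers of all root vectors. The elements of $G$ are group-like, and
\[
\Delta(e_i)=e_i\ot1+\omega_i\ot e_i,\qquad \Delta(f_i)=1\ot f_i+f_i\ot\omega_i'.
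\]
\end{defi}

There is a triangular decomposition $\fu(G)=\fu^-\ot\CC G\ot\fu^+$. Here $\fu^+$ and $\fu^-$ are the Nichols algebras of the matrices $(q_{ij})$ and $(q_{ji})$, both of dimension $\ell^\nu$; see \cite{AS,AA}. We need two cases.

\begin{enumerate}
\item[(a)] If the $\omega_i,\omega_i'$ form a basis of $G$, then $\fu(G)$ is the \emph{restricted two-parameter quantum group} $\fu_{r,s}(\g)$. Its Borel subalgebra $\fb_{r,s}$ is generated by the $e_i$ and $\Gamma=\langle\omega_1,\dots,\omega_n\rangle$.
\item[(b)] The Drinfel'd double $D(\fb_{r,s})$ is $\fu(G)$ for $G=\Gamma\times\widehat\Gamma$; see \cite[\S2]{AA}. Here $\omega_i'\in\widehat\Gamma$ sends $\omega_j$ to $q_{ji}$, and $\ha_j(\gamma)=\gamma(\omega_j)^{-1}$ for $\gamma\in\widehat\Gamma$.
\end{enumerate}

\medskip\noindent{\it 2.2.} Put $\Xi=X/\ell Q$ and $\Pi=(Q\cap\ell X)/\ell Q$. The group $\Pi$ is isomorphic to the $\ell$-torsion of $X/Q$. Since $\ell$ is odd, it is cyclic of order $\gcd(\ell,\kappa)$. It acts freely on $\Xi$ by translations, and these commute with the dot action of $W$. Let $\Pi_G$ be the kernel of the map $Q/\ell Q\to\widehat G$, $\alpha_j\mapsto\ha_j$.

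\begin{lemm}\label{kernel}
We have $\Pi_G\subseteq\Pi$. The order of $\Pi_G$ is $\delta(r,s)$ in case {\rm(a)} and $1$ in case {\rm(b)}.
\end{lemm}

\begin{proof}
The character attached to $\mu\in Q$ takes the value $(r/s)^{(\mu,\alpha_i)}$ on $\omega_i\omega_i'^{-1}$. These values are all $1$ exactly when $\mu\in\ell X$. For such $\mu$ we have $\langle\alpha_i,\mu\rangle\equiv-\langle\mu,\alpha_i\rangle$ modulo $\ell$, so the value on $\omega_i$ is $(rs)^{\langle\mu,\alpha_i\rangle}$. The form $\langle\,,\rangle$ is invertible modulo $\ell$. Hence, in case (a), $\Pi_G$ is the subgroup of $\Pi$ killed by $\ell/\ord(rs)$. In case (b) the $\ha_j$ are already independent on $\widehat\Gamma$.
\end{proof}

\noindent{\it 2.3.} Let $q$ be a primitive $\ell$th root of unity, and put $q_i=q^{d_i}$. Let $\fu_q^\pm$ be the halves of Lusztig's small quantum group $\fu_q(\g)$, with generators $E_i$ and $F_i$. Define $\du_q$ to be the algebra generated by $\fu_q^\pm$ and orthogonal idempotents $1_\lambda$ ($\lambda\in\Xi$) with sum $1$, subject to
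\begin{equation}\label{rel}
E_i1_\lambda=1_{\lambda+\alpha_i}E_i,\qquad F_i1_\lambda=1_{\lambda-\alpha_i}F_i,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\end{equation}
where $K_i=\sum_\lambda q^{(\alpha_i,\lambda)}1_\lambda$. It has a PBW basis $F^a1_\lambda E^b$, with $a,b\in\{0,\dots,\ell-1\}^\nu$.

The algebra $\du_q$ is a product of algebras $\du_{q,c}$ indexed by the cosets $c\in X/Q$. Translating the idempotents by an element of $\ell X$, and fixing the $E_i$ and $F_i$, defines an automorphism. In particular $\Pi$ acts on each $\du_{q,c}$. Up to $\Pi$-equivariant isomorphism, $\du_{q,c}$ depends only on the image of $c$ in $X/(Q+\ell X)$.

Square roots are unique in a group of odd order, and fractional powers in this section are taken in that sense.

\begin{prop}\label{reduce}
Let $q=(r/s)^{1/2}$ and $m=\ell^n|\Pi_G|/|\Pi|$. As an algebra, $\fu(G)$ is the product of $m$ copies of
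\[
\prod_{c\in X/(Q+\ell X)}(\du_{q,c})^{\Pi_G},
\]
where the superscript denotes invariants.
\end{prop}

\begin{proof}
Put
\begin{equation}\label{untwist}
\begin{gathered}
K_i=(\omega_i\omega_i'^{-1})^{1/2},\qquad C_i=(\omega_i\omega_i')^{1/4},\\
E_i=e_iC_i^{-1},\qquad F_i=\frac{r^{d_i}-s^{d_i}}{q_i-q_i^{-1}}\,f_iC_i^{-1}.
\end{gathered}
\end{equation}
Then $\ha_j(K_i)=q^{(\alpha_i,\alpha_j)}$ and $\ha_j(C_i)=(q_{ij}/q_{ji})^{1/4}$, and the commutator relation in \eqref{rel} follows. The $E_i$ generate the twist of $\fu^+$ by the bicharacter $(\alpha_i,\alpha_j)\mapsto\ha_j(C_i)^{-1}$. By \cite[\S3]{AS}, this twist is the Nichols algebra of the matrix $(q^{(\alpha_i,\alpha_j)})$, which is $\fu_q^+$. In the same way the $F_i$ generate $\fu_q^-$.

Thus $\fu(G)$ has the basis $F^a1_\psi E^b$, where the $1_\psi$ ($\psi\in\widehat G$) are the primitive idempotents of $\CC G$. It is a product over the $\ell^n|\Pi_G|$ cosets of $\langle\ha_1,\dots,\ha_n\rangle$ in $\widehat G$. Restriction to $\langle K_1,\dots,K_n\rangle$ gives a surjection $\widehat G\to X/\ell X$. If $\psi$ maps to the class of $\lambda$, the factor containing $1_\psi$ has the same basis and relations as $(\du_{q,\lambda+Q})^{\Pi_G}$. Finally, $X/(Q+\ell X)$ has order $|\Pi|$, and each of its elements arises equally often.
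\end{proof}

The same argument identifies $\fu_q(\g)$ with the product of the $(\du_{q,c})^\Pi$ over $c\in X/(Q+\ell X)$.

\section{A filtered deformation}

\noindent{\it 3.1. The De Concini--Kac algebra.} Let $U$ be the simply connected De Concini--Kac algebra at $q$. Its generators are $E_i$, $F_i$ and $K_\mu$ ($\mu\in X$), with $K_{\alpha_i}=K_i$. Let $H$ be the torus with character group $X$. For $\tau\in H$, let $M(\tau)$ be the Verma module on whose generator $K_\mu$ acts by $\tau(\mu)$. We use the following results: (U1) and (U2) are from \cite{DK}, and (U3) and (U4) are from \cite{DKP1}.

\begin{enumerate}
\item[(U1)] $U$ is a domain with a PBW basis. The elements $E_\beta^\ell$, $F_\beta^\ell$, $K_\mu^\ell$ generate a central subalgebra $Z_0$. The module $M(\tau)\cong U^-$ is free of rank $\ell^\nu$ over the polynomial ring $Z^-=\CC[F_\beta^\ell]$. We write $M_\chi(\tau)$ for its fibre at $\chi\in\Spec Z^-$.
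\item[(U2)] Over any extension field, $M_0(\tau)$ is absolutely simple if $\tau(\beta)^{2\ell}\neq1$ for all roots $\beta$.
\item[(U3)] For every $W$-invariant regular function $\phi$ on $H$, some central element of $U$ acts on each $M(\tau)$ by $\phi(q^{2\rho}\tau^2)$. Here $q^{2\rho}(\mu)=q^{(2\rho,\mu)}$.
\item[(U4)] The commutator with the divided power $E_i^{(\ell)}$ specializes to a derivation $D_i$ of $U$ preserving $Z_0$. Suppose that $\tau(\alpha_j)^\ell=1$ for all $j$. Then $D_i$ descends to $Z^-=Z_0/(E_\beta^\ell,K_\mu^\ell-\tau(\mu)^\ell)$. One can identify $\Spec Z^-$ with the unipotent radical of a Borel subgroup so that the $D_i$ are nonzero multiples of the infinitesimal conjugations by its simple root vectors, and the $\ell Q$-grading comes from conjugation by the adjoint torus $H_{\rm ad}$.
\end{enumerate}

The next lemma is contained in \cite{DKP2} when $\ell$ is prime to the bad primes of $\g$, and so in all classical types. We give a proof without that restriction.

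\begin{lemm}\label{simple}
If $\tau(\alpha_j)^\ell=1$ for all $j$, then $M_\chi(\tau)$ is simple for all $\chi$ in a dense open subset of $\Spec Z^-$.
\end{lemm}

\begin{proof}
Let $\mathbb F$ be the fraction field of $Z^-$. Since $U^-\ot_{Z^-}\mathbb F$ is a division algebra, $M(\tau)\ot_{Z^-}\mathbb F$ is simple. Put $S=\End_U M(\tau)$. It suffices to show that $S$ has rank one over $Z^-$. The generic fibre is then absolutely simple, and absolute simplicity is an open condition.

The elements of $S$ are right multiplications on $U^-$. So $S$ is a domain, finite over $Z^-$, and $S\ot_{Z^-}\mathbb F$ is a division algebra. The $K_\mu$ separate the classes in $Q/\ell Q$, so $S$ is graded by $-\ell Q_+$. This grading defines an action of $H_{\rm ad}$ on $S$.

The elements $D_i(E_j)$ and $D_i(K_\mu)$ lie in $\sum_kUE_k$. Hence $D_i$ induces an operator on $M(\tau)$ with $D_i(av)=D_i(a)v+aD_i(v)$. The commutator with this operator is a derivation of $S$ of degree $\ell\alpha_i$, and it extends $D_i$ on $Z^-$. These derivations raise degrees, so their exponentials generate a unipotent algebraic group $V$ of automorphisms of $S$.

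By (U4), the group $H_{\rm ad}\ltimes V$ has a dense orbit $\mathcal O$ in $\Spec Z^-$, consisting of the regular unipotent elements. The group $V$ fixes the simple root coordinates, and $H_{\rm ad}$ acts freely on their nonzero values. So the stabilizer $V_\chi$ of a point $\chi\in\mathcal O$ lies in $V$. It is therefore unipotent and connected.

Over $\mathcal O$, the algebra $S$ is a homogeneous bundle of algebras. Its fibre $S_\chi$ is semisimple, because the generic fibre is separable. If $S_\chi$ is not simple, then $V_\chi$ fixes a nontrivial central idempotent. If $S_\chi\cong{\rm Mat}_a(\CC)$ with $a>1$, then $V_\chi$ acts through a unipotent subgroup of ${\rm PGL}_a$, and so fixes a nonzero element of square zero. A fixed element extends to an invariant section over $\mathcal O$. In either case we obtain a zero divisor in $S\ot_{Z^-}\mathbb F$, which is impossible. Hence $S_\chi=\CC$.
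\end{proof}

\noindent{\it 3.2. The algebra $\cA$.} Fix a logarithm of $q$. Each $\lambda\in\Xi$ then defines a point $q^\lambda\in H$, namely $\mu\mapsto q^{(\mu,\lambda)}$. By Lemma \ref{simple}, we can choose a $\QQ(q)$-rational point $\chi$ for which all the $M_\chi(q^\lambda)$ are simple.

Let $\Bbbk\subset\CC$ be a finite Galois extension of $\QQ$ containing all the $q^{(\mu,\lambda)}$. Until the end of Section 4, the algebras $U$, $\fu_q^\pm$ and $\du_q$ are taken over $\Bbbk$. Put
\[
A=\Bbbk[[x_{\alpha_1},\dots,x_{\alpha_n}]],
\]
and define $x_\mu$ for $\mu\in X$ by linearity. Let $\fm$ be the maximal ideal of $A$ and $\LL$ its fraction field. The group $\Gal(\Bbbk/\QQ)$ acts on $A$ through the coefficients.

Let $\cA$ be the $A$-algebra generated by $E_i$, $F_i$ and orthogonal idempotents $1_\lambda$ ($\lambda\in\Xi$) with sum $1$. Its relations are the quantum Serre relations, $E_\beta^\ell=0$, $F_\beta^\ell=\chi(F_\beta^\ell)$, and \eqref{rel} with
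\[
K_\mu=\sum_{\lambda\in\Xi}q^{(\mu,\lambda)}\exp(x_\mu)1_\lambda .
\]
The factor of $\cA$ belonging to a coset of $Q$ is a base change of $U$ along a homomorphism $Z_0\to A$. By (U1), $\cA$ is therefore free over $A$ with basis $F^a1_\lambda E^b$.

Setting $\deg F_i=1$, $\deg E_i=-1$ and $\deg1_\lambda=0$ defines an increasing $\ZZ$-filtration $\cA_{\le j}$. The algebra $\gr\cA$ is obtained by replacing $\chi$ with $0$. Thus
\begin{equation}\label{special}
\gr\cA/\fm\gr\cA=\du_q .
\end{equation}
The group $\Pi$ acts on the filtered algebra $\cA$ as in 2.3. The \emph{baby Verma module}
\[
Z(\lambda)=\cA1_\lambda\Big/\sum_i\cA E_i1_\lambda
\]
is $A$-free of rank $\ell^\nu$. We filter it by placing its generator in degree $0$.

\begin{lemm}\label{morita}
{\rm(1)} The map $\cA_\LL\to\prod_{\lambda\in\Xi}\End_\LL Z(\lambda)_\LL$ is an isomorphism of filtered algebras.

{\rm(2)} After enlarging $\Bbbk$, there is a $\Pi$-fixed idempotent $\eta\in\cA$ such that $\cA\eta\cA=\cA$ and every $\eta Z(\lambda)$ is $A$-free of rank one.
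\end{lemm}

\begin{proof}
(1) By (U2), the modules $\gr Z(\lambda)_\LL$ are absolutely simple. Each has a unique line killed by all the $E_i$, so they are pairwise nonisomorphic. The associated graded map is therefore onto. It is bijective by a dimension count.

(2) The $E_i$ generate a nilpotent algebra, so every simple $\cA$-module is a quotient of some $Z(\lambda)/\fm Z(\lambda)$. These modules are absolutely simple by the choice of $\chi$. Hence $\cA/\rad\cA$ is a product of copies of ${\rm Mat}_{\ell^\nu}(\Bbbk)$, permuted by $\Pi$.

The stabilizer of a factor is cyclic. After enlarging $\Bbbk$, its generator acts as conjugation by a diagonalizable matrix. So there is a $\Pi$-fixed idempotent of $\cA/\rad\cA$ with rank one in each factor. The map $\cA^\Pi\to(\cA/\rad\cA)^\Pi$ is onto and $A$ is complete, so this idempotent lifts to $\cA^\Pi$.
\end{proof}

\noindent{\it 3.3.} The algebra $\cA$ is thus Morita equivalent to $R=\eta\cA\eta$. The action on the lines $\eta Z(\lambda)$ embeds $R$ in $A^\Xi$, with $R_\LL=\LL^\Xi$. In particular $R$ is commutative. The group $\Pi$ acts on it by permuting the coordinates.

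\begin{lemm}\label{ring}
Let $\fp$ be a prime of $A$ of height one, and put $O=A_\fp$. Then $R_\fp\subseteq O^\Xi$ is a product of rings of the two forms
\[
O\qquad\text{and}\qquad\{(a,b)\in O^2\mid a\equiv b \bmod\fp\}.
\]
The second form occurs only if $\fp=(x_\beta)$ for a root $\beta$. Consequently $R\subseteq A^\Xi$ is stable under $\Gal(\Bbbk/\QQ)$.
\end{lemm}

\begin{proof}
Call $\lambda$ and $\lambda'$ equivalent if the corresponding coordinates agree on $R$ modulo $\fp$. By the Chinese remainder theorem, $R_\fp$ is a product over the equivalence classes. Each class lies in one coset of $Q$.

Define $\xi_\lambda\in H(A)$ by $\xi_\lambda(\mu)=q^{2(\mu,\lambda+\rho)}\exp(2x_\mu)$. By (U3), $R$ contains $(\phi(\xi_\lambda))_\lambda$ for every $\phi\in\Bbbk[H]^W$. If $\lambda$ and $\lambda'$ are equivalent, it follows that $\xi_{\lambda'}\equiv w\xi_\lambda$ modulo $\fp$ for some $w\in W$. Reducing modulo $\fm$ gives $\lambda'=w\cdot\lambda$ in $\Xi$, since $\ell$ is prime to every $2d_i$. The congruence then says that $x_{\mu-w^{-1}\mu}\in\fp$ for all $\mu\in X$. As $\fp$ has height one, either $w=1$, or $w=s_\beta$ and $\fp=(x_\beta)$.

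So a class with more than one element has the form $\{\lambda,s_\beta\cdot\lambda\}$, with $\fp=(x_\beta)$. Its factor is $\{(a,b)\mid a\equiv b\bmod\fp^k\}$ for some $k\ge1$. The points $\xi_\lambda$ and $s_\beta\xi_{s_\beta\cdot\lambda}$ agree modulo $\fp$ but not modulo $\fp^2$. By the argument just given, $\xi_\lambda$ modulo $\fp$ has trivial stabilizer in $W$, so $H\to H/W$ is \'etale at that point. Hence some invariant $\phi$ separates the two points modulo $\fp^2$. This shows that $k=1$.

Finally, $R$ is $A$-free, so $R=\bigcap_\fp R_\fp$. It is therefore defined in $A^\Xi$ by congruences $a_\lambda\equiv a_{\lambda'}\bmod x_\beta$, and these are Galois stable.
\end{proof}

\section{The rational form}

\noindent{\it 4.1.} This section is devoted to the following result.

\begin{theorem}\label{rational}
The algebra $\du_q$ has a $\Pi$-stable $\QQ$-subalgebra $\mathfrak a$, containing all the $1_\lambda$, such that $\Bbbk\ot_\QQ\mathfrak a=\du_q$.
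\end{theorem}

We shall describe the filtered algebra $\cA$ by a filtered $R$-module, show that this module is isomorphic to its Galois conjugates, and descend it to $\QQ$.

\medskip\noindent{\it 4.2. Filtered lattices.} A \emph{filtered lattice} is a finitely generated torsion-free $A$-module $M$ together with an increasing filtration of $M_\LL$ by subspaces $M_{\LL,\le j}$. We require these to be $0$ for $j\ll0$ and $M_\LL$ for $j\gg0$. Put $M_{\le j}=M\cap M_{\LL,\le j}$, and define shifts by $M\sh j_{\le i}=M_{\le i-j}$. Morphisms preserve filtrations. A sequence is \emph{strictly exact} if it is exact on $M_{\le j}$ for every $j$.

Let $\cM$ be the category of filtered $\cA$-modules that are filtered lattices. Let $\cF$ be the category of $R$-modules $N$ that are filtered lattices, the filtration being by $R$-submodules. For such $N$, we have $N_\LL=\bigoplus_{\lambda\in\Xi}N^\lambda$ as filtered spaces. Put $\Psi(N)=\cA\eta\ot_RN$. Then
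\[
\Psi(N)_\LL\cong\bigoplus_\lambda Z(\lambda)_\LL\ot_\LL N^\lambda ,
\]
canonically up to a scalar on each summand. We give this space the tensor product filtration.

The functor $\Psi\colon\cF\to\cM$ is an equivalence. On underlying modules this is Morita equivalence. For the filtrations, apply Lemma \ref{morita}(1) to the matrix units of a basis adapted to the filtration of $Z(\lambda)_\LL$. It shows that every filtration of $Z(\lambda)_\LL\ot N^\lambda$ compatible with that of $\cA$ comes from a unique filtration of $N^\lambda$.

Let $A_\lambda\in\cF$ be the module $A$, on which $R$ acts through the coordinate $\lambda$, with its filtration jumping in degree $0$. Let $T_\lambda=\eta\cA1_\lambda$, filtered so that $\Psi(T_\lambda)=\cA1_\lambda$, and put $T=\bigoplus_\lambda T_\lambda$. Then
\begin{equation}\label{represent}
\Psi(A_\lambda)\cong Z(\lambda),\qquad \Psi(N)_{\le j}=\Hom_\cF(T\sh j,N).
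\end{equation}

An object of $\cM$ \emph{has a Verma flag} if it is built from objects $Z(\lambda)\sh j$ by finitely many strictly exact extensions. It is \emph{projective} if it is a summand of a finite sum of objects $\cA1_\lambda\sh j$. A strictly exact sequence ending in a projective object splits.

\begin{lemm}\label{flags}
{\rm(1)} Projective objects have Verma flags. If the last two terms of a strictly exact sequence $0\to M'\to M\to M''\to0$ have Verma flags, so does $M'$.

{\rm(2)} A projective object is determined up to isomorphism by its Verma multiplicities.

{\rm(3)} If $P$ is an indecomposable projective object, then $\Hom_\cM(P,Z(\lambda)\sh j)\cong A$ for some $\lambda$ and $j$.
\end{lemm}

\begin{proof}
We claim that $M$ has a Verma flag if and only if $\gr M$ is free over $A\ot\fu_q^-$. The condition is clearly necessary. Conversely, let $M_{\le j}$ be the lowest nonzero step. It is $A$-free and is killed by the $E_i$. A basis vector of some $1_\lambda M_{\le j}$ gives a map $Z(\lambda)\sh j\to M$, whose associated graded map is the inclusion of a free summand. Pass to the quotient and use induction.

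The multiplicities can be read from $\gr M/\sum_iF_i\gr M$. Since $A\ot\fu_q^-$ is local, (1) follows from the claim.

For projective $P$, put $\bar P=\gr P/\fm\gr P$. This is a graded projective $\du_q$-module. Every graded map $\bar P\to\bar P'$ lifts to $P\to P'$, and a lift of an isomorphism is an isomorphism by Nakayama's lemma. If $P$ is indecomposable, then $\End P$ is local because $A$ is complete. So $\bar P$ is indecomposable, and is the projective cover of the simple head of the reduction of some $Z(\lambda)\sh j$.

It follows that $P$ is a summand of $\cA1_\lambda\sh j$ that maps strictly onto $Z(\lambda)\sh j$. Since $\Hom_\cM(\cA1_\lambda,Z(\lambda))=A$, this gives (3). The flag of $\cA1_\lambda\sh j$ contains $Z(\lambda)\sh j$ once, and its other factors have shifts less than $j$. So the multiplicities of the indecomposable projective objects are unitriangular, which gives (2).
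\end{proof}

\noindent{\it 4.3. Galois conjugation.} Fix $\sigma\in\Gal(\Bbbk/\QQ)$. A superscript $\sigma$ denotes extension of scalars along $\sigma\colon A\to A$. By Lemma \ref{ring}, $N\mapsto N^\sigma$ maps $\cF$ to itself. It fixes each $A_\lambda\sh j$.

The algebra $\cA^\sigma$ is the algebra of 3.2 for $\sigma(q)$ and $\sigma(\chi)$, and its commutative ring is again $R$. So we have a second equivalence $\Psi^\sigma\colon\cF\to\cM^\sigma$ \emph{with the same source}. It satisfies
\begin{equation}\label{conjugate}
\Psi^\sigma(N^\sigma)=\Psi(N)^\sigma,\qquad
\Psi^\sigma(N)_{\le j}=\Hom_\cF(T^\sigma\sh j,N).
\end{equation}

\begin{lemm}\label{local}
For every prime $\fp$ of height one, $T_\fp$ and $(T^\sigma)_\fp$ are isomorphic as filtered $R_\fp$-modules.
\end{lemm}

\begin{proof}
We use Lemma \ref{ring}. Over a factor $O$, a filtered lattice is a direct sum of filtered lattices of rank one. Their shifts are given by the dimensions of the filtration steps over $\LL$. These dimensions agree for $T$ and $T^\sigma$.

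Now let $\fp=(x_\beta)$, a prime fixed by $\sigma$, and consider a factor $O'\subset O^2$ of the second form. The module $T=\eta\cA$ is projective over $R$, so its component over the local ring $O'$ is free. This component consists of two free $O$-modules, each filtered by direct summands, together with an identification of their reductions modulo $\fp$.

Two filtrations of a vector space have a common adapted basis. Lift such a basis to an adapted basis of each of the two $O$-modules. This decomposes the component into copies of $O'$, each filtered by one shift in each coordinate. Every such summand is isomorphic to its conjugate under $\sigma$.
\end{proof}

\begin{lemm}\label{purity}
Let $0\to M'\to M\to M''\to0$ be a sequence of filtered lattices that is exact as a sequence of $A$-modules. Suppose that it is strictly exact after localization at every prime of height one, and that $\gr M'$ is $A$-free. Then it is strictly exact.
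\end{lemm}

\begin{proof}
The sequence is strictly exact over $\LL$, so $M'\cap M_{\le j}=M'_{\le j}$. Let $v''\in M''_{\le j}$. Choose a lift $v\in M$, and for each $\fp$ of height one choose a lift $v_\fp\in(M_{\le j})_\fp$.

The class of $v-v_\fp$ in $(M'/M'_{\le j})_\LL$ does not depend on $\fp$, and it lies in every $(M'/M'_{\le j})_\fp$. Since $M'/M'_{\le j}$ is free and $A$ is normal, this class is represented by some $v'\in M'$. Then $v-v'$ lies in $M\cap M_{\LL,\le j}=M_{\le j}$ and lifts $v''$.
\end{proof}

\begin{lemm}\label{transport}
Let $N_\bullet=(0\to N'\to N\to N''\to0)$ be a sequence in $\cF$.

{\rm(1)} If $\Psi(N_\bullet)$ is strictly exact and $\Psi^\sigma(N')$ has a Verma flag, then $\Psi^\sigma(N_\bullet)$ is strictly exact. The same holds with $\Psi$ and $\Psi^\sigma$ exchanged.

{\rm(2)} For any $N\in\cF$, the object $\Psi(N)$ has a Verma flag if and only if $\Psi^\sigma(N)$ has one. The multiplicities then agree.
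\end{lemm}

\begin{proof}
(1) By Morita equivalence, $\Psi^\sigma(N_\bullet)$ is exact as a sequence of modules. The module $\Hom_\cF(T\sh j,N)_\fp$ consists of the filtered $R_\fp$-maps $T_\fp\sh j\to N_\fp$. By \eqref{represent}, \eqref{conjugate} and Lemma \ref{local}, the functors $(\Psi(-)_{\le j})_\fp$ and $(\Psi^\sigma(-)_{\le j})_\fp$ are therefore isomorphic. So $\Psi^\sigma(N_\bullet)$ is strictly exact at every prime of height one, and Lemma \ref{purity} applies.

(2) Both functors send $A_\lambda\sh j$ to the baby Verma module with label $(\lambda,j)$. Use (1) and induction on the length of a flag.
\end{proof}

\begin{prop}\label{invariant}
If $\Psi(N)$ is projective, then $N^\sigma\cong N$ in $\cF$.
\end{prop}

\begin{proof}
The object $\Psi^\sigma(N^\sigma)=\Psi(N)^\sigma$ is projective and has the same Verma multiplicities as $\Psi(N)$. By Lemma \ref{transport}(2), $\Psi(N^\sigma)$ has a Verma flag with these multiplicities. By Lemma \ref{flags}(2), it remains to show that $\Psi(N^\sigma)$ is projective.

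Choose a strictly exact sequence $0\to M'\to P\to\Psi(N^\sigma)\to0$ with $P$ projective, and write it as $\Psi(N_\bullet)$. By Lemma \ref{flags}(1), $M'$ has a Verma flag. By Lemma \ref{transport}, $\Psi^\sigma(N_\bullet)$ is strictly exact. Its last term is projective, so it splits. Hence $N_\bullet$ splits, and $\Psi(N^\sigma)$ is a summand of $P$.
\end{proof}

\noindent{\it 4.4. Proof of Theorem \ref{rational}.} Let $A^0$ and $R^0$ be the Galois invariants of $A$ and $R$, so that $A=\Bbbk\ot_\QQ A^0$ and $R=\Bbbk\ot_\QQ R^0$. Define $\cF^0$ and $A^0_\lambda$ over these rings as in 4.2.

Let $N$ be an indecomposable summand of $T$. We first show that $N$ comes from $\cF^0$. Let $N_0\in\cF^0$ be $N$ with scalars restricted, and put $m=[\Bbbk:\QQ]$. By Proposition \ref{invariant},
\[
\Bbbk\ot_\QQ N_0\cong\bigoplus_\sigma N^\sigma\cong N^{\oplus m}.
\]
By Lemma \ref{flags}(3), $\Hom_\cF(N,A_\lambda\sh j)\cong A$ for some $\lambda$ and $j$. In particular the local ring $\End N$ has residue field $\Bbbk$. So $\End N_0/\rad\End N_0$ is a central simple $\QQ$-algebra of degree $m$.

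This algebra acts on $\Hom_{\cF^0}(N_0,A^0_\lambda\sh j)\ot_{A^0}\QQ$, and that space has dimension $m$. Both assertions can be checked after extending scalars to $\Bbbk$. The algebra is therefore ${\rm Mat}_m(\QQ)$. Lifting a primitive idempotent gives a summand of $N_0$ whose extension to $\Bbbk$ is $N$.

Consequently every $T_\lambda$ has a form $T_\lambda^0\subset T_\lambda$ in $\cF^0$. Since $\eta$ is $\Pi$-fixed, each $\pi\in\Pi$ maps $T_\lambda$ onto $T_{\lambda+\pi}$. This map preserves filtrations and is compatible with the action of $\pi$ on $R$. As $\Pi$ acts freely on $\Xi$, we may choose $T_\lambda^0$ for one $\lambda$ in each orbit and transport it to the others. Then $T^0=\bigoplus_\lambda T_\lambda^0$ is $\Pi$-stable.

Put $\cA^0=\{a\in\cA\mid T^0a\subseteq T^0\}$. We have $\cA=(\End_RT)^{\rm op}$ and $\cA_{\le j}=\Hom_\cF(T\sh j,T)$. Hence $\cA^0$ is an $A^0$-form of the filtered algebra $\cA$. It is $\Pi$-stable and contains the $1_\lambda$. By \eqref{special}, the algebra $\mathfrak a=\gr\cA^0\ot_{A^0}\QQ$ has the required properties. \hfill\qed

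\begin{coro}\label{independent}
For any two primitive $\ell$th roots of unity $q$ and $q'$, there is a $\Pi$-equivariant isomorphism of complex algebras $\du_q\cong\du_{q'}$ fixing every $1_\lambda$. The algebra $\fu_q(\g)$ is defined over $\QQ$, and $\fu_q(\g)\cong\fu_{q'}(\g)$.
\end{coro}

\begin{proof}
Choose $\sigma$ with $\sigma(q)=q'$. Then $\du_{q'}=(\du_q)^\sigma=\Bbbk\ot_\QQ\mathfrak a$, compatibly with $\Pi$ and the $1_\lambda$. For the second assertion, use the description of $\fu_q(\g)$ at the end of 2.3.
\end{proof}

\section{Isomorphisms of $\fu_{r,s}(\g)$ as algebras and as coalgebras}

\noindent{\it 5.1.} We return to the field $\CC$. Let $(r,s)$ and $(r',s')$ be admissible of orders $\ell$ and $\ell'$.

\begin{theorem}\label{alg}
The algebra $\fu_{r,s}(\g)$ is defined over $\QQ$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\fu_{r,s}(\g)\cong\fu_{r',s'}(\g)$ as algebras;
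\item[(ii)] these two algebras are Morita equivalent;
\item[(iii)] $\ell=\ell'$ and $\delta(r,s)=\delta(r',s')$.
\end{enumerate}
The same holds for all the algebras $\fu(G)$, with $|\Pi_G|$ in place of $\delta(r,s)$. Outside types $A$ and $E_6$, condition {\rm(iii)} says only that $\ell=\ell'$.
\end{theorem}

\begin{proof}
By Lemma \ref{kernel}, it suffices to treat $\fu(G)$. A subgroup of the cyclic group $\Pi$ is determined by its order. So the rational form and the implication (iii)$\Rightarrow$(i) follow from Proposition \ref{reduce}, Theorem \ref{rational} and Corollary \ref{independent}. The implication (i)$\Rightarrow$(ii) is clear. Outside types $A$ and $E_6$, the number $\kappa$ is a power of $2$, so $\Pi$ is trivial.

It remains to recover $\ell$ and $|\Pi_G|$ from the module category. The simple modules are the heads of the baby Verma modules and are indexed by $\widehat G$. There are $\ell^{2n}$ of them, which determines $\ell$.

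The blocks of $(\du_q)^{\Pi_G}$ correspond to the orbits of the dot action of $W$ on $\Xi/\Pi_G$. Indeed, let $k$ be the residue of $(\lambda+\rho,\alpha_i^\vee)$ modulo $\ell$, with $0\le k<\ell$. Applying $F_i^k$ to the generator of the baby Verma module of weight $\lambda$ gives a nonzero singular vector of weight $s_i\cdot\lambda$. So each orbit lies in one block. Conversely, (U3) separates the $W$-orbits in each coset of $Q$ in $\Xi$. This gives a central idempotent of $\du_q$ for each orbit. The sums of these idempotents over $\Pi_G$-orbits separate the $W$-orbits in $\Xi/\Pi_G$.

For $\lambda\in\Xi$, let $b_\lambda=|W\cdot\lambda|$, and let $\Sigma_\lambda\subseteq\Pi$ be the stabilizer of the set $W\cdot\lambda$. Both depend only on $\lambda$ modulo $\ell X$. The block of $\lambda$ has $b_\lambda/|\Pi_G\cap\Sigma_\lambda|$ simple modules. Now multiply, over all simple $\fu(G)$-modules, the number of simple modules in the same block. The fibres of $\widehat G\to X/\ell X$ have $\ell^n$ elements, so this Morita invariant equals
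\[
\prod_{\lambda\in X/\ell X}\left(\frac{b_\lambda}{\gcd(|\Pi_G|,|\Sigma_\lambda|)}\right)^{\ell^n}.
\]
A Coxeter element $w$ satisfies $(w-1)X=Q$. So there is a $\lambda$ for which $w\cdot\lambda-\lambda$ generates $\Pi$, and then $\Sigma_\lambda=\Pi$. For each prime $p$, the $p$-adic valuation of the product is therefore a strictly decreasing function of the $p$-adic valuation of $|\Pi_G|$. Hence the product determines $|\Pi_G|$.
\end{proof}

\noindent{\it 5.2.} The comultiplication retains more of the parameters. The sufficiency in the next theorem is the cocycle deformation phenomenon of \cite{HP,GG}.

\begin{theorem}\label{coalg}
Let $n\ge2$. Then $\fu_{r,s}(\g)\cong\fu_{r',s'}(\g)$ as coalgebras if and only if $r'/s'=(r/s)^{\pm1}$.
\end{theorem}

\begin{proof}
Let $q=(r/s)^{1/2}$. Let $\mathfrak n_q$ be the algebra $\bigoplus_{\lambda\in Q/\ell Q}\fu_q^+1_\lambda$. A braiding and its inverse define the same Nichols ideal, so $\mathfrak n_q=\mathfrak n_{q^{-1}}$.

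Let $\fb'$ be the Hopf subalgebra generated by the $f_i$ and $\omega_i'$. Multiplication $\fb'\ot\fb_{r,s}\to\fu_{r,s}(\g)$ is an isomorphism of coalgebras. The algebra $\fb_{r,s}^*$ is the smash product of the dual Nichols algebra with the functions on $\Gamma\cong Q/\ell Q$. Multiplying its generators by characters of $\Gamma$, as in \eqref{untwist}, identifies it with $\mathfrak n_q$. Similarly $\fb'^*\cong\mathfrak n_{q^{-1}}$. Thus $\fu_{r,s}(\g)^*\cong\mathfrak n_q\ot\mathfrak n_q$, which proves sufficiency.

Conversely, suppose that $\mathfrak n_q\ot\mathfrak n_q\cong\mathfrak n_{q'}\ot\mathfrak n_{q'}$. Comparing dimensions gives $\ell=\ell'$. There is nothing more to prove if $\ell=3$, so let $\ell\ge5$. Both algebras are graded quotients of the path algebra of the same quiver. Its vertex set is $(\ZZ/\ell)^{2n}$, and it has one arrow $g\to g+\epsilon_a$ for each vertex $g$ and each of the $2n$ directions $a$. Passing to the graded algebras of the radical filtrations, we may assume that the isomorphism is a quiver automorphism followed by a rescaling of the arrows.

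For $a\ne b$, the vertices $g+\epsilon_a$ and $g+\epsilon_b$ have exactly one common successor. It follows that the automorphism permutes the directions in the same way at $g$ and at $g+\epsilon_a$, and hence at all vertices.

Consider the three paths from a vertex that have two steps in direction $i$ and one in direction $j$. They span a space of dimension $1$, $2$ or $3$ according as $a_{ij}=0$, $a_{ij}=-1$ or $a_{ij}\le-2$. Here $a_{ij}=0$ for directions in different tensor factors. Choose $i,j$ with $a_{ij}=-1$, and with $a_{ji}\le-2$ if $\g$ is not simply laced. The image pair $i',j'$ has the same properties, so $d_{i'}=d_i$.

At each vertex $g$ the three paths satisfy just one linear relation, the Serre relation $p_1-(q_i+q_i^{-1})p_2+p_3=0$. If the isomorphism rescales $p_k$ by $c_k(g)$, then
\[
(q_i+q_i^{-1})\,c_2(g)=(q_i'+q_i'^{-1})\,c_1(g).
\]
The products $\prod_gc_1(g)$ and $\prod_gc_2(g)$ are equal: each contains the scalar of every arrow of direction $i$ twice, and that of every arrow of direction $j$ once. So the real numbers $q_i+q_i^{-1}$ and $q_i'+q_i'^{-1}$ have the same absolute value. Squaring gives $(r'/s')^{d_i}=(r/s)^{\pm d_i}$. Since $d_i$ is prime to $\ell$, the theorem follows.
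\end{proof}

For $n=1$, the algebra $\mathfrak n_q$ is the path algebra of an $\ell$-cycle modulo the paths of length $\ell$. In that case the coalgebra depends only on $\ell$.

\section{$\fu_{r,s}(\g)$ as a twisted Drinfel'd double}

\noindent{\it 6.1.} We use twists supported on the group of group-like elements, as in \cite[Theorem 4.1]{EG} and \cite{GG}.

\begin{theorem}\label{double}
For an admissible pair $(r,s)$ of order $\ell$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\delta(r,s)=1$;
\item[(ii)] the Hopf algebra $\fu_{r,s}(\g)$ is a Drinfel'd twist of $D(\fb_{r,s})$;
\item[(iii)] $\fu_{r,s}(\g)\cong D(\fb_{r',s'})$ as algebras for some, or equivalently for every, admissible pair $(r',s')$ of order $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (iii) are equivalent by Theorem \ref{alg} and Lemma \ref{kernel}. A twist does not change the algebra, so (ii) implies (iii). To deduce (ii) from (i), we show that, for fixed $(r,s)$, all the $\fu(G)$ with trivial $\Pi_G$ are twists of one Hopf algebra.

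If $\Pi_G$ is trivial, the $\ha_i$ are independent. In the notation of \eqref{untwist}, we have $\ha_j(C_i)\ha_i(C_j)=1=\ha_i(C_i)$. So there is an alternating bicharacter $J$ on $\widehat G$ with $J(\ha_i,\psi)=\psi(C_i)$ for all $\psi$. Regard $J$ as a twist in $\CC G\ot\CC G$. Conjugation by $J$ sends $e_i\ot1$ to $e_i\ot C_i$ and $1\ot e_i$ to $C_i^{-1}\ot e_i$. It acts on $f_i\ot1$ and $1\ot f_i$ with the inverse factors. Hence the twisted coproduct is
\[
\Delta^J(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta^J(F_i)=1\ot F_i+F_i\ot K_i^{-1}.
\]
Thus $\fu(G)^J$ depends only on $q$ and the triple $(G,(K_i),(\ha_j))$.

The span of the $\ha_j$ and the annihilator of the $K_i$ are free direct summands of $\widehat G$ of rank $n$. They have a common complement $Y$. This is true modulo each prime factor of $\ell$, and it lifts by Nakayama's lemma and the Chinese remainder theorem. Restriction maps $Y$ isomorphically onto the dual of $\langle K_1,\dots,K_n\rangle$. So $Y$ has a basis $\psi_j$ with $\psi_j(K_i)=q^{\delta_{ij}}$. The values of the $K_i$ on the basis $\ha_j,\psi_j$ of $\widehat G$ now depend only on $q$. The triple is therefore unique up to isomorphism.
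\end{proof}

\noindent{\it 6.2.} This removes the arithmetic hypothesis from the ribbon property in \cite[Corollary 8.3]{HW}.

\begin{coro}
If $\delta(r,s)=1$, then $\fu_{r,s}(\g)$ is a factorizable ribbon Hopf algebra. In particular this holds for $\fu_{r,s}(\mathfrak{so}_{2n+1})$ and every admissible pair $(r,s)$.
\end{coro}

\begin{proof}
A double is factorizable, and twisting preserves both properties. So it suffices to show that $D(\fb_{r,s})$ is ribbon. The distinguished group-like elements of $\fb_{r,s}$ and of its dual have orders dividing $\ell$. They therefore have square roots $h$ and $\gamma$ among their powers.

The automorphisms $S^2$ and $a\mapsto h(\gamma\rightharpoonup a\leftharpoonup\gamma^{-1})h^{-1}$ of $\fb_{r,s}$ have the same square, by Radford's formula for $S^4$. Both have order dividing the odd number $\ell$, so they are equal. This equality is the criterion of Kauffman and Radford \cite[Theorem 3]{KR} for the double to be ribbon.
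\end{proof}

For example, take $\g=\mathfrak{so}_5$, $\ell=5$ and $(r,s)=(\theta^2,\theta)$. Here $y^2+z^2=5$, so the hypothesis of \cite[Theorem 6.2]{HW} fails, while Theorem \ref{double} and its corollary apply.

\end{document}
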